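\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{\Large\bfseries A short proof of Berry--Esseen bounds for multivariate\\ nonlinear statistics in convex distance}
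\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Yang and Zhang recently proved two Berry--Esseen bounds over convex sets
for a sum of independent random vectors perturbed by an arbitrary remainder,
one with third moments and one with fourth moments. We give short proofs of
both. The remainder is handled by a pointwise inequality, so no interpolated
statistic has to be compared with a Gaussian vector. The third moment bound
then follows by a plain induction on the number of summands. The fourth moment
bound needs no induction, and one of its four terms turns out to be
unnecessary. Apart from textbook facts, the only result used without proof is
the bound on the Gaussian perimeter of a convex set.
\end{abstract}

\section{Introduction}

Convex sets are the standard test sets in the multivariate central limit
theorem, and in growing dimension one wants error bounds over this class that
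track the dimension as well as the sample size. Such bounds are well understood
for independent sums. Most statistics are only close to an independent sum,
and one would like the bounds to survive when the remainder is put back.

Let $\mathcal A$ be the class of convex Borel subsets of $\R^d$, let
$Z\sim\mathcal N(0,I_d)$, and put
\[
 d_c(U,V):=\sup_{A\in\mathcal A}|\P(U\in A)-\P(V\in A)|.
\]
For a sum $W$ of independent centered vectors $X_i$ with $\Var(W)=I_d$,
\citet{Bentkus2003,Bentkus2005} showed that
$d_c(W,Z)\le Cd^{1/4}\sum_i\E|X_i|^3$. \citet{Raic2019} derived this by Stein's
method, with explicit constants. \citet{FangKoike2024} obtained the bound
$Cd^{1/4}(\sum_i\E|X_i|^4)^{1/2}$ up to a logarithmic factor. Very recently,
\citet{Ling2026} removed the factor $d^{1/4}$ for third moments, and
\citet{Zhilova2026} did so for both third and fourth moments. These results
concern sums without a remainder, and we neither use nor recover the last two.

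Now let $\xi_1,\dots,\xi_n$ be independent random elements and let
$T=T(\xi_1,\dots,\xi_n)$ take values in $\R^d$. Given measurable functions
$h_i$, write
\begin{equation}\label{eq:setup}
 X_i:=h_i(\xi_i),\qquad W:=\sum_{i=1}^nX_i,\qquad D:=T-W,
\end{equation}
and suppose that
\begin{equation}\label{eq:normal}
 \E X_i=0,\qquad \sum_{i=1}^n\Var(X_i)=I_d.
\end{equation}
\citet{ChenShao2007} bounded the error of the normal approximation of $T$ for
$d=1$, in terms of the size of $D$ and its sensitivity to a single input.
\citet{ShaoZhang2022} treated general $d$, with the factor $d^{1/2}$ in front
of the third moments. \citet{CYZ2026} lowered this factor to $d^{1/4}$, and
also proved a fourth moment bound free of the logarithm of
\citet{FangKoike2024}.

Both proofs of \citet{CYZ2026} rest on an estimate for the Hessian of the
solution of Stein's equation (their Proposition~4.4, proved in their
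Appendix~A.1 by a localization argument for convex sets). It is applied along
a segment of interpolated statistics. Each of these must be compared with $Z$
by a recursion, which leads to a nonlinear inequality for the optimal constant.
The fourth moment bound requires, in addition, a third copy of the sample, a
symmetrization that produces fourth derivatives, and a splitting of the
resulting integral into three regimes (their Appendix~A.2). It is natural to
ask whether these steps are needed.

We show that they are not, by means of three observations.
\begin{enumerate}
\item The smoothing scale can be taken proportional to the unknown quantity
$d^{-1/4}d_c(T,Z)$. At this scale, $T$ satisfies the same anti-concentration
bound as $Z$, up to an absolute constant.
\item The increment of the gradient of the Stein solution between $x$ and
$x-y$ is at most $|y|$ times a weight that depends on $x$ alone. Hence only
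the law of $T$ matters, and a crude estimate of the weight suffices
(Proposition~\ref{prop:key}).
\item With fourth moments, everything above the smoothing scale can be
expanded in a power series at $T$, whose coefficients are sums of independent
tensors. Below that scale, third derivatives and convexity are enough.
\end{enumerate}

Several ingredients are borrowed. The smoothing function is that of
\citet{Bentkus2003}. The combination of Stein's method with induction goes back
to \citet{Bolthausen1984} and \citet{Gotze1991}. Lemma~\ref{lem:shell} is
essentially Lemma~2.7 of \citet{Raic2019}; we reprove it, parametrizing the
interpolation as in \citet{Ling2026}. The idea of bounding moments of the
Hessian through the convex distance itself is due to
\citet{SchulteYukich2019}. Splitting the semigroup integral at the size of the
increment is a classical device of regularity theory; see
\citet{GMS2018} for the regularity of Stein's equation. Truncating the
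increments at the scale of the Gaussian noise and summing a Hermite series is
the method of \citet{Bonis2020}. Finally, the conditioning in the induction
step, and the idea of dominating the Hessian of the test function by that of a
convex function, are taken from \citet{CYZ2026}. The latter is a relative of
the concentration inequality of \citet{ChenFang2011}.

In what follows, $\la\cdot,\cdot\ra$ and $|\cdot|$ are the Euclidean inner
product and norm of vectors and tensors, so that $|u^{\otimes k}|=|u|^k$. We
write $\|V\|_p:=(\E|V|^p)^{1/p}$. For $A\in\mathcal A$ and $\eps>0$, the sets
\[
 A^{\eps}:=\{x:\dist(x,A)\le\eps\},\qquad
 A^{-\eps}:=\{x:\dist(x,\R^d\setminus A)\ge\eps\}
\]
are closed and convex. The vector $Z$ is independent of all other variables,
and $C$ stands for absolute constants.

Section~\ref{sec:main} states the bounds, and Section~\ref{sec:proof} proves
them.

\section{Main results}\label{sec:main}

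Let $(\xi_1',\dots,\xi_n')$ be an independent copy of $(\xi_1,\dots,\xi_n)$.
Let $D^{\{i\}}$ be the value of $D$ when $\xi_i$ is replaced by $\xi_i'$, and
put
\[
 X_i':=h_i(\xi_i'),\qquad \Delta_i:=D-D^{\{i\}}.
\]
The first result is Theorem~2.1 of \citet{CYZ2026}.

\begin{theorem}\label{thm:third}
Assume \eqref{eq:setup} and \eqref{eq:normal}. If $q\ge2$, $r\ge3/2$, $s>1$
and $1/q+1/r+1/s=1$, then
\begin{equation}\label{eq:third}
 d_c(T,Z)\le C\Big(d^{1/4}\sum_{i=1}^n\|X_i\|_3^3
 +qd^{1/(2q)}\sum_{i=1}^n\|\Delta_i\|_r\|X_i\|_s+\|D\|_{3/2}\Big).
\end{equation}
\end{theorem}

For the second result, set
\[
 \gamma_1:=\Big(\sum_{i=1}^n\|X_i\|_4^4\Big)^{1/2},\qquad
 \gamma_2:=\sum_{i=1}^n\|X_i\|_4\|\Delta_i\|_2.
\]

\begin{theorem}\label{thm:fourth}
Assume \eqref{eq:setup} and \eqref{eq:normal}. Then
\begin{equation}\label{eq:fourth}
 d_c(T,Z)\le C\big(d^{1/4}\gamma_1+(1+\log d)\gamma_2+\E|D|\big).
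\end{equation}
\end{theorem}

\begin{remark}
Theorem~2.4 of \citet{CYZ2026} is \eqref{eq:fourth} with the additional term
$d^{1/8}(\sum_i\|X_i\|_4^2\|\Delta_i\|_2)^{1/2}$ on the right. It is therefore
implied by Theorem~\ref{thm:fourth}.
\end{remark}

The applications in \citet{CYZ2026} use the theorems in the following form.

\begin{corollary}\label{cor}
Assume \eqref{eq:setup}, with $\E X_i=0$ and
$\sum_i\Var(X_i)=\Sigma\succeq\sigma I_d$ for some $\sigma>0$. Then
\begin{align*}
 d_c(T,\Sigma^{1/2}Z)&\le C\Big(\frac{d^{1/4}}{\sigma^{3/2}}\sum_{i=1}^n\|X_i\|_3^3
 +\frac{1+\log d}{\sigma}\sum_{i=1}^n\|\Delta_i\|_2\|X_i\|_3
 +\frac{\|D\|_{3/2}}{\sigma^{1/2}}\Big),\\
 d_c(T,\Sigma^{1/2}Z)&\le C\Big(\frac{d^{1/4}\gamma_1+(1+\log d)\gamma_2}{\sigma}
 +\frac{\E|D|}{\sigma^{1/2}}\Big).
\end{align*}
\end{corollary}

\section{Proof of main results}\label{sec:proof}

We may suppose that the right-hand side of the bound being proved is finite,
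so that $T$ is integrable, and that $d_c(T,Z)>0$.

\subsection{Preliminary lemmas and propositions}

For a bounded measurable $F:\R^d\to\R^m$, $t>0$ and $k\ge0$,
\begin{equation}\label{eq:bessel}
 \big|\na_x^k\,\E F(x+tZ)\big|\le\sqrt{k!}\;t^{-k}\,\|F(x+tZ)\|_2 .
\end{equation}
This is Bessel's inequality. Indeed,
$\partial_x^\alpha\E F(x+tZ)=t^{-|\alpha|}\E\{F(x+tZ)\mathrm{He}_\alpha(Z)\}$,
the Hermite polynomials $\mathrm{He}_\alpha(Z)/\sqrt{\alpha!}$ are orthonormal,
and each multi-index $\alpha$ of length $k$ occurs $k!/\alpha!$ times in
$\na^k$.

We quote the perimeter bound of \citet{Ball1993}, in the form given by
\citet[Proposition~1.1 and Theorem~1.2]{Raic2019}.

\begin{lemma}\label{lem:ball}
For $A\in\mathcal A$ and $\eps>0$, both $\P(Z\in A^\eps\setminus A)$ and
$\P(Z\in A\setminus A^{-\eps})$ are at most $d^{1/4}\eps$.
\end{lemma}

We construct the smoothing function as a difference of two convex functions.
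Part (iii) below is needed only for Theorem~\ref{thm:fourth}.

\begin{lemma}\label{lem:smooth}
Let $A$ be nonempty, closed and convex, and let $\eps>0$. There are functions
$f=f_{A,\eps}$ and $H=H_{A,\eps}$ with Lipschitz gradients such that, for all
$u\in\R^d$:
\begin{enumerate}
\item[(i)] $f(x)=\psi(\dist(x,A)/\eps)$, where $\psi$ is a fixed nonincreasing
function with $\psi(0)=1$ and $\psi=0$ on $[2,\infty)$;
\item[(ii)] $|\na f|\le\eps^{-1}\one_{A^{2\eps}\setminus A}$ and
$|\la\na^2f,u^{\otimes2}\ra|\le\eps^{-2}|u|^2\one_{A^{2\eps}\setminus A}$;
\item[(iii)] $|\na H|\le2$, $\na H$ is $(2/\eps)$-Lipschitz, and
$|\la\na^2f,u^{\otimes2}\ra|\le\eps^{-1}\la\na^2H,u^{\otimes2}\ra$.
\end{enumerate}
Here the Hessians exist outside a Lebesgue null set, which we take to contain
$\partial A$, and are set to zero on that set.
\end{lemma}

\begin{proof}
For a closed convex set $B$ with nearest point map $P_B$, the function
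\[
 \rho_B(x):=\int_0^{\dist(x,B)}\min\{v/\eps,1\}\,dv
\]
is convex. Its gradient is the projection of $(x-P_Bx)/\eps$ onto the unit
ball. This projection and the map $x\mapsto x-P_Bx$ are $1$-Lipschitz, so
$|\na\rho_B|\le1$ and $0\preceq\na^2\rho_B\preceq\eps^{-1}I_d$. Take
\[
 f:=1-(\rho_A-\rho_{A^\eps})/\eps,\qquad H:=\rho_A+\rho_{A^\eps}.
\]
Since $\dist(x,A^\eps)=(\dist(x,A)-\eps)_+$, (i) holds with
$\psi(y)=1-\int_{(y-1)_+}^y\min\{v,1\}\,dv$, and $|\psi'|\le1$. Parts (ii) and
(iii) follow at once.
\end{proof}

From now on, put
\begin{equation}\label{eq:scale}
 \kappa:=d_c(T,Z),\qquad \eps:=\frac{\kappa}{4d^{1/4}} .
\end{equation}
With the convention $f_{\varnothing,\eps}=0$, every $B\in\mathcal A$ satisfies
\[
 \one_{B^{-2\eps}}\le f_{B^{-2\eps},\eps}\le\one_B\le f_{\overline B,\eps}\le\one_{B^{2\eps}}.
\]
By Lemma~\ref{lem:ball},
$\kappa\le\sup_A|\E f_{A,\eps}(T)-\E f_{A,\eps}(Z)|+2d^{1/4}\eps$, where $A$
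ranges over nonempty closed convex sets. The last term equals $\kappa/2$. We
can therefore fix $A$ such that $f=f_{A,\eps}$ satisfies
$\kappa\le3|\E f(T)-\E f(Z)|$.

For $t>0$ let $c_t:=\sqrt{1+t^2}$, and define
\[
 f_t(x):=f(x/c_t)=f_{c_tA,\,c_t\eps}(x),\qquad
 g_t(x):=\E f_t(x+tZ),\qquad \mu(dt):=\frac{t\,dt}{1+t^2}.
\]
Integrals against $\mu$ are over $(0,\infty)$ unless stated otherwise, and we
often use $\mu(dt)\le t\,dt$. The function $g_t$ is the Ornstein--Uhlenbeck
semigroup applied to $f$ at time $\log c_t$, so
\[
 f(x)-\E f(Z)=\int\big\{\la x,\na g_t(x)\ra-\tr\na^2g_t(x)\big\}\,\mu(dt).
\]
By \eqref{eq:bessel}, $|\na g_t|\le1/t$, and $\int t^{-1}\mu(dt)=\pi/2$.
Substituting $x=T=W+D$ and taking expectations, we get
\begin{equation}\label{eq:stein}
 \kappa\le5\,\E|D|+3\int|J_t|\,\mu(dt),\qquad
 J_t:=\E\big\{\la W,\na g_t(T)\ra-\tr\na^2g_t(T)\big\}.
\end{equation}

\begin{lemma}\label{lem:shell}
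Let $N\sim\mathcal N(0,\Sigma)$ with $\Sigma\succeq I_d/2$, and let $S$ be a
random vector with $d_c(S,N)\le\eta$. Put $a:=d^{1/4}+\eta/\eps$ and
$G_t(x):=\E g_t(S+x)$. For all $t>0$ and $x,y,u\in\R^d$,
\begin{gather}
 \E|\na f_t(S+x)|\le3a,\label{eq:grad}\\
 |\la\na^2G_t(x)-\na^2G_t(y),u^{\otimes2}\ra|\le m_t(\eta)\,|x-y|\,|u|^2,\label{eq:lip}
\end{gather}
where
\[
 m_t(\eta):=\begin{cases}3a/(t\eps),&t\le\eps,\\
 \sqrt6\,\{\eta t^{-3}+(1/2+t^2)^{-3/2}\},&t>\eps.\end{cases}
\]
Moreover, $\int m_t(\eta)\,\mu(dt)\le C(d^{1/4}+\eta/\eps)$.
\end{lemma}

\begin{proof}
The derivatives of $f_t$ vanish outside the shell
$(c_tA)^{2c_t\eps}\setminus c_tA$, a difference of two nested convex sets. In
law, $N$ is the sum of $Z/\sqrt2$ and an independent Gaussian vector. Hence, by
Lemma~\ref{lem:ball}, $S+x$ lies in the shell with probability at most
$2\eta+3d^{1/4}c_t\eps\le3ac_t\eps$. Lemma~\ref{lem:smooth}(ii) now gives
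\eqref{eq:grad}. It also shows that
$F(x):=\E\la\na^2f_t(S+x),u^{\otimes2}\ra$ is bounded by $3a|u|^2/\eps$.
Applying \eqref{eq:bessel} to this $F$ with $k=1$ proves \eqref{eq:lip} for
$t\le\eps$.

For $t>\eps$, write $G_t(x)=\E F(x+tZ)+\E f_t(x+N+tZ)$, where now
$F(x):=\E f_t(S+x)-\E f_t(N+x)$. The superlevel sets of $f_t$ are convex, so
$|F|\le\eta$. In law, $N+tZ$ is the sum of $(1/2+t^2)^{1/2}Z$ and an
independent vector. Applying \eqref{eq:bessel} with $k=3$ to each of the two
terms gives $|\na^3G_t|\le m_t(\eta)$. The last assertion follows by
integration.
\end{proof}

For $S=T$ we may take $N=Z$ and $\eta=\kappa$. By \eqref{eq:scale},
\eqref{eq:grad} then reads
\begin{equation}\label{eq:gradT}
 \E|\na f_t(T+x)|\le15d^{1/4},\qquad x\in\R^d,\ t>0.
\end{equation}
For $x\in\R^d$, let $\omega_t(x):=\|f_t(x+tZ)-f_t(x)\|_2\le1$. Subtracting a
constant from $f_t$ in \eqref{eq:bessel}, we obtain
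\begin{equation}\label{eq:omega}
 |\na^kg_t(x)|\le\sqrt{k!}\;t^{-k}\omega_t(x),\qquad k\ge1.
\end{equation}
The next proposition controls the remainder in both theorems.

\begin{proposition}\label{prop:key}
Let $q\ge2$. Then
\begin{equation}\label{eq:weight}
 \int\|\omega_t(T)\|_q\,t^{-2}\,\mu(dt)\le C(q+\log d).
\end{equation}
If $1/q+1/r+1/s=1$, then for any random vectors $X$ and $\Delta$, possibly
dependent on $T$,
\begin{equation}\label{eq:key}
 \int\E\big\{|X|\,|\na g_t(T)-\na g_t(T-\Delta)|\big\}\,\mu(dt)
 \le C(q+\log d)\|\Delta\|_r\|X\|_s .
\end{equation}
\end{proposition}

\begin{proof}
Since $0\le f_t\le1$ and $q\ge2$, conditioning on $Z$ and using
\eqref{eq:gradT} gives
\[
 \E\,\omega_t(T)^q\le\E|f_t(T+tZ)-f_t(T)|
 \le t\int_0^1\E\big\{|Z|\,|\na f_t(T+\theta tZ)|\big\}\,d\theta\le15d\,t .
\]
The left side of \eqref{eq:weight} is thus at most
\[
 \int_0^\infty\frac{\min\{1,15d\,t\}^{1/q}}{t(1+t^2)}\,dt\le q+\log(15d)+\frac12 .
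\]
Next, by \eqref{eq:omega} and Taylor's formula at $x$,
\[
 |\na g_t(x)-\na g_t(x-y)|\le
 \begin{cases}2/t,&t\le|y|,\\
 2|y|\,t^{-2}\omega_t(x)+2|y|^2t^{-3},&t>|y|.\end{cases}
\]
Integrating in $t$, we find
\[
 \int|\na g_t(x)-\na g_t(x-y)|\,\mu(dt)\le|y|\Big(4+2\int\omega_t(x)\,t^{-2}\mu(dt)\Big).
\]
Take $x=T$ and $y=\Delta$. By Minkowski's inequality and \eqref{eq:weight},
the last factor has $L_q$ norm at most $C(q+\log d)$, and \eqref{eq:key}
follows from H\"older's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:third}}

Let $\beta:=\sum_i\E|X_i|^3$, and let $\delta$ be the expression in parentheses
in \eqref{eq:third}. We prove by induction on $n$ that $\kappa\le K\delta$,
where $K\ge3$ is an absolute constant chosen at the end. The constants $C$
below do not depend on $K$. The claim is trivial if $\beta\ge1/3$. This covers
$n=1$, since then $\beta\ge(\E|X_1|^2)^{3/2}\ge1$. So let $\beta<1/3$, and
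suppose for a contradiction that $\kappa>K\delta$.

Put $S_i:=W-X_i+D^{\{i\}}$ and $\Sigma_i:=I_d-\Var(X_i)$. As
$\E|X_i|^2\le\beta^{2/3}<1/2$, we have $\Sigma_i\succeq I_d/2$. Given
$\xi_i'=e$, the vector $\Sigma_i^{-1/2}S_i$ is a statistic of $n-1$ inputs
satisfying \eqref{eq:setup} and \eqref{eq:normal}. Its linear summands are
$\Sigma_i^{-1/2}X_j$, $j\ne i$, and its remainder is $\Sigma_i^{-1/2}D$ with
the $i$th input frozen at $e$. Since $(\sqrt2)^3<3$, the induction hypothesis
bounds the convex distance between the conditional law of $S_i$ and
$\mathcal N(0,\Sigma_i)$ by
\[
 \eta_i(e):=3K\Big(d^{1/4}\beta
 +qd^{1/(2q)}\sum_{j\ne i}\E\big[|\Delta_j|^r\,\big|\,\xi_i=e\big]^{1/r}\|X_j\|_s
 +\E\big[|D|^{3/2}\,\big|\,\xi_i=e\big]^{2/3}\Big).
\]
Write $\eta_i$ for $\eta_i(\xi_i')$. By Minkowski's inequality and $r\ge3/2$,
\begin{equation}\label{eq:eta}
 \|\eta_i\|_{3/2}\le3K\delta\le3\kappa=12d^{1/4}\eps .
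\end{equation}

Note that $S_i+X_i=T-\Delta_i$ and that $S_i+X_i'$ has the law of $T$. Hence
\begin{equation}\label{eq:split3}
 J_t=\sum_{i=1}^n\E\la X_i,\na g_t(T)-\na g_t(T-\Delta_i)\ra+\sum_{i=1}^nR_{i,t},
\end{equation}
where
\[
 R_{i,t}:=\E\la X_i,\na g_t(S_i+X_i)\ra-\E\la\na^2g_t(S_i+X_i'),\Var(X_i)\ra .
\]
Let $G_t(x):=\E[g_t(S_i+x)\mid\xi_i']$. Since $X_i$ is centered and independent
of $(S_i,\xi_i')$,
\begin{align*}
 R_{i,t}&=\E\big\{\la X_i,\na G_t(X_i)-\na G_t(0)\ra-\la\na^2G_t(X_i'),X_i^{\otimes2}\ra\big\}\\
 &=\int_0^1\E\la\na^2G_t(\theta X_i)-\na^2G_t(X_i'),X_i^{\otimes2}\ra\,d\theta .
\end{align*}
We apply Lemma~\ref{lem:shell} conditionally on $\xi_i'$. Using the
independence of $X_i$ and $\xi_i'$, H\"older's inequality and \eqref{eq:eta},
we obtain
\[
 \int|R_{i,t}|\,\mu(dt)
 \le C\,\E\Big\{|X_i|^2(|X_i|+|X_i'|)\Big(d^{1/4}+\frac{\eta_i}{\eps}\Big)\Big\}
 \le Cd^{1/4}\,\E|X_i|^3 .
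\]
The first sum in \eqref{eq:split3} is controlled by \eqref{eq:key}, and
$q+\log d\le2qd^{1/(2q)}$. Therefore \eqref{eq:stein} gives
$\kappa\le C_0\delta$ for an absolute constant $C_0$. With
$K:=\max\{3,C_0\}$, this is the desired contradiction. \qed

\subsection{Proofs of Theorem~\ref{thm:fourth} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:fourth}]
Put $Y_i:=X_i-X_i'$ and $\nu^2:=\sum_i\E|Y_i|^4\le16\gamma_1^2$. Interchanging
$\xi_i$ and $\xi_i'$ preserves the joint law, changes the sign of $Y_i$, and
turns $T-Y_i$ into $T-\Delta_i$. So if $w_i$ is a bounded odd function of $Y_i$
and $v$ is a bounded vector field, then
$\E\la w_i,v(T-Y_i)+v(T-\Delta_i)\ra=0$, that is,
\begin{equation}\label{eq:swap}
 2\,\E\la w_i,v(T)\ra=\E\la w_i,v(T)-v(T-Y_i)\ra+\E\la w_i,v(T)-v(T-\Delta_i)\ra .
\end{equation}

\smallskip\noindent
{\it (i) Decomposition of $J_t$.} Fix $t>0$. Let $L:=\max\{t,\eps\}$ and
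$U_i:=Y_i\one\{|Y_i|\le L\}$, and define
\[
 V_1:=\sum_{i=1}^n(Y_i-U_i),\qquad V_2:=\frac12\sum_{i=1}^nU_i^{\otimes2}-I_d,\qquad
 V_k:=\sum_{i=1}^nU_i^{\otimes k}\quad(k\ge3).
\]
As $X_i'$ is centered and independent of $T$, we may replace $W$ by
$\sum_iY_i=V_1+\sum_iU_i$ in $J_t$. Then \eqref{eq:swap} with $w_i=U_i$ and
$v=\na g_t$ gives
\begin{equation}\label{eq:split4}
 J_t=\sum_{k=1}^2\E\la V_k,\na^kg_t(T)\ra+\frac12R_t
 +\frac12\sum_{i=1}^n\E\la U_i,\na g_t(T)-\na g_t(T-\Delta_i)\ra,
\end{equation}
where
\[
 R_t:=\sum_{i=1}^n\E\big\{\la U_i,\na g_t(T)-\na g_t(T-U_i)\ra
 -\la U_i^{\otimes2},\na^2g_t(T)\ra\big\}.
\]
Since $|U_i|\le|Y_i|$, \eqref{eq:key} with $(q,r,s)=(4,2,4)$ shows that the
last sum in \eqref{eq:split4} contributes at most $C(1+\log d)\gamma_2$ to
$\int|J_t|\,\mu(dt)$.

\smallskip\noindent
{\it (ii) Derivatives at $T$.} Up to a constant, $V_k$ is a sum of independent
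tensors. It is centered for odd $k$ by symmetry, and
$\E V_2=-\frac12\sum_i\E(Y_i-U_i)^{\otimes2}$ by \eqref{eq:normal}. It follows
that
\begin{equation}\label{eq:tensors}
 \|V_k-\E V_k\|_2\le\nu L^{k-2},\qquad |\E V_k|\le\nu^2L^{k-4},\qquad k\ge1.
\end{equation}
By \eqref{eq:gradT}, and \eqref{eq:bessel} applied to
$F(x)=\E\na f_t(T+x)$,
\[
 |\E\na^kg_t(T)|\le15\sqrt{(k-1)!}\;d^{1/4}t^{1-k}.
\]
We pair this bound with $\E V_k$, and \eqref{eq:omega} with $V_k-\E V_k$. If
$k\le2$, or if $t\ge\eps$, then $L^{k-2}\le t^{k-2}$, and \eqref{eq:tensors}
yields
\begin{equation}\label{eq:Bt}
 |\E\la V_k,\na^kg_t(T)\ra|\le C\sqrt{k!}\,B_t,\qquad
 B_t:=\frac{\nu\|\omega_t(T)\|_2}{t^2}+\frac{d^{1/4}\nu^2}{tL^2}.
\end{equation}
This bounds the first two terms of \eqref{eq:split4}. It also bounds $R_t$ for
$t\ge\eps$. Indeed, then $|U_i|\le t$, so by \eqref{eq:omega} the Taylor series
of $\la U_i,\na g_t(T-U_i)\ra$ at $T$ converges uniformly to its value, and
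\[
 |R_t|=\Big|\sum_{k\ge3}\frac{(-1)^k}{(k-1)!}\,\E\la V_k,\na^kg_t(T)\ra\Big|
 \le CB_t\sum_{k\ge3}\frac{\sqrt{k!}}{(k-1)!}\le CB_t .
\]
By \eqref{eq:weight} and $\int_0^\infty L^{-2}dt=2/\eps$,
\[
 \int B_t\,\mu(dt)\le C(1+\log d)\nu+2d^{1/4}\nu^2/\eps .
\]

\smallskip\noindent
{\it (iii) The term $R_t$ for $t<\eps$.} Let $H:=H_{c_tA,\,c_t\eps}$. By
Lemma~\ref{lem:smooth}(iii),
\[
 |\la\na^3g_t(x),u^{\otimes3}\ra|
 =\frac1t\big|\E\big\{\la u,Z\ra\la\na^2f_t(x+tZ),u^{\otimes2}\ra\big\}\big|
 \le\frac1{t\eps}\,\E\big\{|\la u,Z\ra|\,\la\na^2H(x+tZ),u^{\otimes2}\ra\big\}.
\]
The $i$th summand of $R_t$ equals
$-\int_0^1(1-\theta)\E\la\na^3g_t(T-\theta U_i),U_i^{\otimes3}\ra\,d\theta$.
We insert the last inequality, drop the factor $1-\theta$, and integrate
$\na^2H$ along the segment, which is legitimate for almost every value of $Z$.
With $w_i:=|\la U_i,Z\ra|\,U_i$ and $v(x):=\na H(x+tZ)$, this gives
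\[
 t\eps|R_t|\le\sum_{i=1}^n\E\la w_i,v(T)-v(T-Y_i)\ra .
\]
Now apply \eqref{eq:swap} conditionally on $Z$. Since $|v|\le2$ and $v$ is
$(2/\eps)$-Lipschitz,
\[
 t\eps|R_t|\le4\,\E\Big|\sum_{i=1}^nw_i\Big|+\frac2\eps\sum_{i=1}^n\E\{|w_i|\,|\Delta_i|\}.
\]
Given $Z$, the $w_i$ are independent and centered, and
$\E|w_i|^2=\E|U_i|^4$. So the first term is at most $4\nu$. The average of
$|w_i|$ over $Z$ is at most $|U_i|^2\le\eps|Y_i|$, so the second term is at
most $4\gamma_2$. Hence
\[
 \int_0^\eps|R_t|\,\mu(dt)\le4(\nu+\gamma_2).
\]

Substituting (i)--(iii) into \eqref{eq:stein}, and recalling
\eqref{eq:scale}, we arrive at
\[
 \kappa\le C\Big(\E|D|+(1+\log d)(\gamma_1+\gamma_2)+\frac{d^{1/2}\gamma_1^2}{\kappa}\Big).
\]
If $\kappa\le d^{1/4}\gamma_1$, there is nothing to prove. Otherwise the last
term in parentheses is at most $d^{1/4}\gamma_1$. Since
$1+\log d\le4d^{1/4}$, \eqref{eq:fourth} follows.
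\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $d_c(T,\Sigma^{1/2}Z)=d_c(\Sigma^{-1/2}T,Z)$ and
$|\Sigma^{-1/2}x|\le\sigma^{-1/2}|x|$. Apply the two theorems to
$\Sigma^{-1/2}T$. In Theorem~\ref{thm:third} take $r=2$ and
$q=\max\{6,\log d\}$, so that $s\le3$ and $qd^{1/(2q)}\le C(1+\log d)$.
\end{proof}

\end{document}
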